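\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lip}{\mathrm{lip}}

\title[Limit distributions of Volterra lifts]{A short proof of the limit distribution theorem for Markovian lifts of stochastic Volterra processes}
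\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bianchi, Bonaccorsi, Ca\~nadas and Friesen on limit distributions for Markovian lifts of stochastic Volterra equations in Hilbert spaces. The limit is the law of the solution started at time $-\infty$, and a single inequality compares this solution with the one started at time zero. The three cases of the theorem are treated at once, under one weaker smallness condition. Convergence holds at the rate of the underlying semigroup, which is optimal. The same comparison yields the law of large numbers and the central limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Stochastic Volterra equations describe random systems whose evolution depends on their whole history. In mild form, on a Hilbert space $H$, they read
\begin{equation}\label{eq:volterra}
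u_t=G(t)+\int_0^t E_b(t-s)b(u_s)\,\dd s+\int_0^t E_\sigma(t-s)\sigma(u_s)\,\dd W_s .
\end{equation}
Bianchi, Bonaccorsi, Ca\~nadas and Friesen \cite{BBCF} study data of the form
\[
E_b(t)=\Xi S(t)\xi_b,\qquad E_\sigma(t)=\Xi S(t)\xi_\sigma,\qquad G(t)=\Xi S(t)\xi,
\]
where $S$ is a semigroup on a Hilbert space $\cV$ and $\Xi$ is a bounded operator. Then $u=\Xi X$, where the \emph{Markovian lift} $X$ solves
\begin{equation}\label{eq:lift}
X_t=S(t)\xi+\int_0^t S(t-s)\xi_b\,b(\Xi X_s)\,\dd s+\int_0^t S(t-s)\xi_\sigma\,\sigma(\Xi X_s)\,\dd W_s .
\end{equation}
Their main theorem, \cite[Theorem 3.6]{BBCF}, concerns semigroups that converge to a projection $S_\infty$ at rate $t^{-\lambda}$ in the norm of a larger space $\cV_0$. For small nonlinearities it shows that the law of $X_t$ converges in Wasserstein distance, gives a rate, and shows that the limit depends on $\xi$ only through $S_\infty\xi$.

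Limit laws had been obtained earlier in \cite{BDK} for regular kernels, in \cite{FFRS} for evolution equations with several invariant measures, and in \cite{BBF} for \eqref{eq:volterra} without a lift. More recently, Hamaguchi \cite{Ham} proved exponential ergodicity of lifts under Lyapunov conditions. He assumes finite-dimensional equations, uniformly elliptic noise and exponentially decaying kernels, so his result does not contain the theorem considered here.

\subsection{Methodology and results}

The proof in \cite{BBCF} distinguishes general coefficients, zero drift and additive noise. In each case it derives a moment bound and a contraction estimate from Volterra resolvents and the Paley--Wiener theorem, and further lemmas control the tails of these resolvents. The Markov property and a coupling built by disintegration then show that the laws of $X_t$ are Cauchy over $\cV_0$. Finally, lower semicontinuity places the limit in $\cV$.

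We construct the limit first. With the convention $S(\infty)=S_\infty$, equation \eqref{eq:lift} can be started at time $-\infty$. One application of Banach's fixed point theorem gives both $X$ and a stationary $\cV$-valued solution $Y$. Restarting the two processes at time $at$, with $a<1$ close to one, gives
\[
\|X_t-Y_t\|_{L^p(\Omega;\cV_0)}\lesssim (1\vee t)^{-\lambda}
\]
in a few lines, and the theorem follows by integrating over the initial state. The argument needs no case distinction, resolvent, Markov property or Cauchy sequence of measures.

It also proves more (Theorem \ref{thm:main}). The smallness conditions on the linear growth of $b$ and $\sigma$ disappear. The remaining condition involves only the kernels $E_b,E_\sigma$ and the Lipschitz constants. The exponent of convergence is $\lambda$, whereas the explicit exponents in \cite[Section 4.1]{BBCF} lie below $\lambda/p$, $2\lambda/p$ and $\lambda$ in the three cases.

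The ingredients have well-known precedents. Starting from $-\infty$ with a two-sided noise is classical, see \cite[Section 6.3]{DZ96}. The closest construction is that of Chong \cite[Section 4]{Chong}, who obtains stationary solutions of scalar Volterra equations with infinite memory under a size condition on the kernel. The conservation of $S_\infty X_t$ and the use of synchronous coupling are ideas from \cite{BBCF}. The separation of the recent from the remote past has a discrete-time counterpart in \cite{DW}. The absorption step in Lemma \ref{lem:merge} is a variant of the iteration lemma of elliptic regularity theory \cite[Lemma 8.23]{GT}. None of these results is used as an input.

\subsection{Structure of the work}

Section \ref{sec:lift} constructs $X$ and $Y$. Section \ref{sec:limit} compares them, proves the main theorem, and checks that it contains \cite[Theorem 3.6]{BBCF}. Section \ref{sec:clt}, which the main theorem does not need, derives the law of large numbers and the central limit theorem.

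\subsection{Notation}

All Hilbert spaces are separable. The Schatten classes are denoted by $L_q(E,F)$, with $L_\infty=L$ the bounded operators. They satisfy $\|AB\|_{L_2}\le\|A\|_{L_q}\|B\|_{L_{q'}}$ when $\frac1q+\frac1{q'}=\frac12$. We write $\cL(Z)$ for the law of $Z$ and $\|Z\|_{p,E}=(\E\|Z\|_E^p)^{1/p}$. The set $\cP_p(E)$ consists of the Borel probability measures with $m_p(\mu)=(\int\|x\|_E^p\,\mu(\dd x))^{1/p}<\infty$. It carries the Wasserstein metric
\[
\cW_{p,E}(\mu,\nu)=\inf_{\Gamma\in\mathcal C(\mu,\nu)}\Big(\int\|x-y\|_E^p\,\Gamma(\dd x,\dd y)\Big)^{1/p},
\]
where $\mathcal C(\mu,\nu)$ is the set of couplings. Constants hidden in $\lesssim$ never depend on time or on initial data.

We use one moment inequality \cite[Lemma 7.7]{DZ92}. If $W$ is a cylindrical Wiener process on $U$, $\Phi$ is predictable with values in $L_2(U,E)$, and $p\ge2$, then
\begin{equation}\label{eq:bdg}
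\Big\|\int_s^t\Phi_r\,\dd W_r\Big\|_{p,E}\le\kappa_p\Big(\int_s^t\|\Phi_r\|_{p,L_2(U,E)}^2\,\dd r\Big)^{1/2},
\qquad \kappa_p=\sqrt{p(p-1)/2}.
\end{equation}

\section{The Markovian lift on the whole time axis}\label{sec:lift}

\subsection{Functional analytic framework}

Let $V\hookrightarrow H$ and $H_b,H_\sigma,U,\cH,\cV$ be Hilbert spaces, and fix $p\in[2,\infty)$. The following two assumptions are contained in Assumptions A and C of \cite{BBCF}. They are in force throughout.

\begin{assumption}\label{ass:A}
The operators $(S(t))_{t\ge0}$ form $C_0$-semigroups on $\cH$ and on $\cV$ that agree on $\cH\cap\cV$. Moreover, $S(t)\in L(\cH,\cV)$ for $t>0$, and $\Xi\in L(\cV,V)$.
\end{assumption}

\begin{assumption}\label{ass:B}
\leavevmode
\begin{enumerate}
\item[(a)] For some $q,q'$ with $\frac1q+\frac1{q'}=\frac12$, we have $\xi_b\in L(H_b,\cH)$ and $\xi_\sigma\in L_q(H_\sigma,\cH)$. The maps $b\colon H\to H_b$ and $\sigma\colon H\to L_{q'}(U,H_\sigma)$ are Lipschitz with constants $C_{b,\lip}$ and $C_{\sigma,\lip}$.
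\item[(b)] As $t\to\infty$, $S(t)\to S_\infty$ strongly on $\cV$. For $t>0$ we have $S_\infty S(t)\xi_b=0$ and $S_\infty S(t)\xi_\sigma=0$. Moreover,
\[
\int_0^\infty\big(\|S(t)\xi_b\|_{L(H_b,\cV)}+\|S(t)\xi_\sigma\|_{L_q(H_\sigma,\cV)}^2\big)\,\dd t<\infty .
\]
\item[(c)] There are a Hilbert space $\cV_0$ with $\cV\hookrightarrow\cV_0$ and constants $C_S,\lambda>0$ such that $\Xi$ extends to an element of $L(\cV_0,V)$ and
\[
\|S(t)-S_\infty\|_{L(\cV,\cV_0)}\le C_S(1\vee t)^{-\lambda},\qquad t>0 .
\]
\end{enumerate}
\end{assumption}

Put $S(\infty)=S_\infty$. By strong convergence, $S$ is uniformly bounded on $\cV$ and $S(t)S(s)=S(t+s)$ for all $s,t\in[0,\infty]$. We regard $\Xi$ as a map into $H$. Borel subsets of $\cV$ are Borel in $\cV_0$ by the Lusin--Souslin theorem, so $\cP_p(\cV)\subset\cP_p(\cV_0)$.

For a Hilbert space $E$ and $B\in L(\cV,E)$, define the finite number
\[
\theta(B)=C_{b,\lip}\int_0^\infty\|BS(t)\xi_b\|_{L(H_b,E)}\,\dd t
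+\kappa_pC_{\sigma,\lip}\Big(\int_0^\infty\|BS(t)\xi_\sigma\|_{L_q(H_\sigma,E)}^2\,\dd t\Big)^{1/2}.
\]
Our only smallness condition is
\begin{equation}\label{eq:small}
\theta:=\theta(\Xi)=C_{b,\lip}\|E_b\|_{L^1(\R_+;L(H_b,H))}+\kappa_pC_{\sigma,\lip}\|E_\sigma\|_{L^2(\R_+;L_q(H_\sigma,H))}<1 .
\end{equation}

After adjoining an independent past, we may take $W$ to be a two-sided cylindrical Wiener process on $U$ with $W_0=0$. Thus, for $s\le t$, the increment $W_t-W_s$ is $\F_t$-measurable and independent of $\F_s$.

For $\tau\in[-\infty,\infty)$, let $\bB_\tau(E)$ be the space of predictable $E$-valued processes indexed by the real $t\ge\tau$, taken up to modification, with finite norm $\sup_t\|u_t\|_{p,E}$. It is complete, because a sequence with summable increments converges almost surely at each $t$, and pointwise limits preserve predictability. For $u\in\bB_\tau(H)$ set
\[
K_\tau u(t)=\int_\tau^tS(t-s)\xi_b\,b(u_s)\,\dd s+\int_\tau^tS(t-s)\xi_\sigma\,\sigma(u_s)\,\dd W_s .
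\]
The integrands are predictable, since $t\mapsto S(t)y$ is continuous from $(0,\infty)$ to $\cV$ for $y\in\cH$.

\begin{lemma}\label{lem:K}
The map $K_\tau$ sends $\bB_\tau(H)$ into $\bB_\tau(\cV)$. For $u,v\in\bB_\tau(H)$, real $s,t$ with $\tau\le s\le t$, and $B\in L(\cV,E)$,
\begin{gather}
\|B(K_\tau u(t)-K_\tau v(t))\|_{p,E}\le\theta(B)\sup_{\tau\le r\le t}\|u_r-v_r\|_{p,H},\label{eq:Klip}\\
K_\tau u(t)=S(t-s)K_\tau u(s)+K_su(t),\qquad S_\infty K_\tau u(t)=0 .\label{eq:Kflow}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi$ and $\psi$ be predictable with values in $H_b$ and $L_{q'}(U,H_\sigma)$. Minkowski's inequality and \eqref{eq:bdg} give
\begin{equation}\label{eq:basic}
\begin{aligned}
\Big\|\int_\tau^tBS(t-r)\xi_b\phi_r\,\dd r\Big\|_{p,E}
&\le\sup_{\tau\le r\le t}\|\phi_r\|_{p,H_b}\int_0^{t-\tau}\|BS(r)\xi_b\|_{L}\,\dd r,\\
\Big\|\int_\tau^tBS(t-r)\xi_\sigma\psi_r\,\dd W_r\Big\|_{p,E}
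&\le\kappa_p\sup_{\tau\le r\le t}\|\psi_r\|_{p,L_{q'}}\Big(\int_0^{t-\tau}\|BS(r)\xi_\sigma\|_{L_q}^2\,\dd r\Big)^{1/2}.
\end{aligned}
\end{equation}
Take $B=\mathrm{id}$, $\phi=b(u)$ and $\psi=\sigma(u)$. By Assumption \ref{ass:B}(b), the integrals converge in $L^p(\Omega;\cV)$, also for $\tau=-\infty$, and are bounded there. Moreover, $\|K_su(t)\|_{p,\cV}\to0$ uniformly as $t-s\to0$. The choice $\phi=b(u)-b(v)$, $\psi=\sigma(u)-\sigma(v)$ gives \eqref{eq:Klip}. Moving $S(t-s)$ and $S_\infty$ inside the integrals gives \eqref{eq:Kflow}.

Finally, let $t_n=\tau\vee\frac{\lceil nt\rceil-1}{n}$. The processes $t\mapsto S(t-t_n)K_\tau u(t_n)$ are adapted and left-continuous, hence predictable. By \eqref{eq:Kflow} they converge to $K_\tau u(t)$ in $L^p$, uniformly in $t$. So $K_\tau u$ has a predictable version.
\end{proof}

\subsection{Solutions started at \texorpdfstring{$0$ and at $-\infty$}{0 and at minus infinity}}

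The next proposition treats both starting times together. We let $\F_{-\infty}$ be the trivial $\sigma$-field.

\begin{proposition}\label{prop:exist}
Assume \eqref{eq:small} and let $\tau\in\{0,-\infty\}$. For each $\xi\in L^p(\Omega,\F_\tau;\cV)$ there is a unique $Z^\xi\in\bB_\tau(\cV)$ with
\begin{equation}\label{eq:Z}
Z^\xi_t=S(t-\tau)\xi+K_\tau(\Xi Z^\xi)(t).
\end{equation}
For $E\in\{\cV,\cV_0\}$ and any two initial values $\xi,\eta$,
\begin{equation}\label{eq:Zlip}
\sup_t\|Z^\xi_t-Z^\eta_t\|_{p,E}\lesssim\sup_t\|S(t-\tau)(\xi-\eta)\|_{p,E}.
\end{equation}
In particular, $\sup_t\|Z^\xi_t\|_{p,\cV}\lesssim1+\|\xi\|_{p,\cV}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:K}, the map $u\mapsto\Xi S(\cdot-\tau)\xi+\Xi K_\tau u$ is a $\theta$-contraction of $\bB_\tau(H)$. Let $u^\xi$ be its fixed point. Then $Z^\xi=S(\cdot-\tau)\xi+K_\tau u^\xi$ satisfies $\Xi Z^\xi=u^\xi$ and solves \eqref{eq:Z}. Conversely, $\Xi Z$ is a fixed point for every solution $Z$, which gives uniqueness. Subtracting the two fixed point equations, we get
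\[
(1-\theta)\sup_t\|u^\xi_t-u^\eta_t\|_{p,H}\le\|\Xi\|_{L(E,H)}\sup_t\|S(t-\tau)(\xi-\eta)\|_{p,E}.
\]
Now \eqref{eq:Klip}, with $B$ the inclusion of $\cV$ in $E$, gives \eqref{eq:Zlip}. The last claim is the case $\eta=0$.
\end{proof}

Write $X^\xi$ for the solution with $\tau=0$, and $Y^x$ for the solution with $\tau=-\infty$ and $x\in\cV$. The contraction also acts on each interval $[0,T]$. Hence every solution of \eqref{eq:lift} with locally bounded $p$-th moments, including the continuous solution in \cite{BBCF}, is a modification of $X^\xi$. As in \cite{BBCF}, set $P_t^*\mu=\int\cL(X^x_t)\,\mu(\dd x)$.

\begin{lemma}\label{lem:stat}
Assume \eqref{eq:small} and let $x\in\cV$. There are measurable maps $\Phi_{x,t}$ and $\Psi_x$, not depending on the stochastic basis, such that almost surely
\[
X^x_t=\Phi_{x,t}\big((W_s)_{0\le s\le t}\big),\qquad Y^x_t=\Psi_x\big((W_{t+s}-W_t)_{s\le0}\big).
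\]
In particular, $X^x$ is independent of $\F_0$ and $Y^x$ is stationary.
\end{lemma}

\begin{proof}
Solve \eqref{eq:Z} on the canonical Wiener space, with the filtration generated by the increments between $\tau$ and $t$. Let $\Phi_{x,t}$ and $\Psi_x$ be the resulting variables $X^x_t$ and $Y^x_0$. Composition with a given Wiener process commutes with stochastic integration: this is clear for elementary integrands and extends by It\^o's isometry. So the canonical solutions, composed with $W$, solve \eqref{eq:Z} for $W$. By uniqueness they equal $X^x$ and $Y^x$. This proves the first formula, and the second for $t=0$. For general $t$, note that $Y^x_{t+\cdot}$ solves \eqref{eq:Z} with $\tau=-\infty$ for the Wiener process $W_{t+\cdot}-W_t$.
\end{proof}

\section{Limit distributions and invariant measures}\label{sec:limit}

\subsection{The comparison estimate}

The following lemma is the core of the proof.

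\begin{lemma}\label{lem:merge}
Assume \eqref{eq:small}. For all $x\in\cV$ and $t\ge0$,
\[
\|X^x_t-Y^x_t\|_{p,\cV_0}\lesssim(1+\|x\|_\cV)(1\vee t)^{-\lambda}.
\]
\end{lemma}

\begin{proof}
Put $D=X^x-Y^x$ and $M=\sup_{t\ge0}\|D_t\|_{p,\cV}$. By Proposition \ref{prop:exist}, $M\lesssim1+\|x\|_\cV$, which settles the case $t\le1$. By \eqref{eq:Kflow}, both $Z=X^x$ and $Z=Y^x$ satisfy, for $0\le s\le t$,
\begin{equation}\label{eq:restart}
Z_t=S(t-s)Z_s+K_s(\Xi Z)(t),\qquad S_\infty Z_s=S_\infty x .
\end{equation}
Thus $S_\infty D_s=0$, and
\[
D_t=(S(t-s)-S_\infty)D_s+K_s(\Xi X^x)(t)-K_s(\Xi Y^x)(t).
\]
Choose $a\in(0,1)$ with $\theta a^{-\lambda}<1$, and take $s=at$. Let
\[
w(t)=\sup_{0\le r\le t}r^\lambda\|\Xi D_r\|_{p,H}<\infty .
\]
For $r\in[at,t]$ we have $\|\Xi D_r\|_{p,H}\le(at)^{-\lambda}w(t)$. Assumption \ref{ass:B}(c) and \eqref{eq:Klip} therefore give, for $t>0$ and any $B\in L(\cV_0,E)$,
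\begin{equation}\label{eq:key}
t^\lambda\|BD_t\|_{p,E}\le\|B\|\,C_S(1-a)^{-\lambda}M+\theta(B)\,a^{-\lambda}w(t).
\end{equation}
Take $B=\Xi$ and the supremum over $t\le T$. This yields $(1-\theta a^{-\lambda})w(T)\lesssim M$, uniformly in $T$. Now take $B=\mathrm{id}_{\cV_0}$ in \eqref{eq:key}.
\end{proof}

\subsection{Limit distributions}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:A} and \ref{ass:B} hold, and let $p\in[2,\infty)$ satisfy \eqref{eq:small}. For every $\mu\in\cP_p(\cV)$ there is a unique $\pi_\mu\in\cP_p(\cV)$ such that
\begin{equation}\label{eq:rate}
\cW_{p,\cV_0}(P_t^*\mu,\pi_\mu)\lesssim(1+m_p(\mu))(1\vee t)^{-\lambda},\qquad t\ge0 .
\end{equation}
With $\pi_x:=\pi_{\delta_x}$, it satisfies
\begin{equation}\label{eq:mix}
\pi_\mu=\int_\cV\pi_x\,\mu(\dd x).
\end{equation}
For all $\mu,\nu\in\cP_p(\cV)$,
\begin{equation}\label{eq:cont}
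\cW_{p,\cV_0}(\pi_\mu,\pi_\nu)\lesssim\inf_{\Gamma\in\mathcal C(\mu,\nu)}\Big(\int_{\cV\times\cV}\|S_\infty x-S_\infty y\|_{\cV_0}^p\,\Gamma(\dd x,\dd y)\Big)^{1/p}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:Zlip}, the maps $x\mapsto X^x_t$ and $x\mapsto Y^x_t$ are continuous from $\cV$ to $L^p(\Omega;\cV)$. So the laws below depend measurably on the initial states. Set $\pi_x=\cL(Y^x_0)$ and define $\pi_\mu$ by \eqref{eq:mix}. The moment bound in Proposition \ref{prop:exist} gives $\pi_\mu\in\cP_p(\cV)$.

Since $Y^x$ is stationary, $\int\cL(X^x_t,Y^x_t)\,\mu(\dd x)$ is a coupling of $P_t^*\mu$ and $\pi_\mu$. Lemma \ref{lem:merge} now gives \eqref{eq:rate}. Uniqueness holds because limits in a metric space are unique.

For $\Gamma\in\mathcal C(\mu,\nu)$, the measure $\int\cL(Y^x_0,Y^y_0)\,\Gamma(\dd x,\dd y)$ is a coupling of $\pi_\mu$ and $\pi_\nu$. By \eqref{eq:Zlip} with $\tau=-\infty$, we have $\|Y^x_0-Y^y_0\|_{p,\cV_0}\lesssim\|S_\infty x-S_\infty y\|_{\cV_0}$. This proves \eqref{eq:cont}.
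\end{proof}

To compare with \cite{BBCF}, put $N=\|\Xi\|_{L(\cV_0,V)}$ and
\[
\alpha=C_{b,\lip}\|S(\cdot)\xi_b\|_{L^1(\R_+;L(H_b,\cV))},\qquad
\beta=C_{\sigma,\lip}\|S(\cdot)\xi_\sigma\|_{L^2(\R_+;L_q(H_\sigma,\cV))}.
\]
Let $\beta_0$ be defined as $\beta$, with $\cV_0$ in place of $\cV$. Let $c_p=\big(\frac{p(p-1)}2\big)^p\big(\frac p{p-1}\big)^{p^2/2}$. As in \cite{BBCF}, the embeddings $V\hookrightarrow H$ and $\cV\hookrightarrow\cV_0$ are taken to have norm at most one; see Remark \ref{rem:norm}.

\begin{corollary}\label{cor:BBCF}
Let $p>2$ and suppose that one of the following holds:
\begin{enumerate}
\item[(i)] (general case) $3^{p-1}N^p(\alpha^p+c_p\beta^p)<1$;
\item[(ii)] (no drift) $b=0$, $\xi_b=0$ and $2^{1-1/p}c_p^{1/p}N\beta_0<1$;
\item[(iii)] (additive noise) $\sigma$ is constant and $N\alpha<1$.
\end{enumerate}
Then Theorem \ref{thm:main} applies. In particular, for every $m\ge1$ and every integrable $R\ge0$, the bound \eqref{eq:rate} holds with $(1\vee t)^{-\lambda}$ replaced by
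\begin{equation}\label{eq:oldrate}
\Big((1\vee t)^{-\lambda m}+\int_0^tR(t-s)(1\vee s)^{-\lambda m}\,\dd s\Big)^{1/m},
\end{equation}
and this weaker bound still determines $\pi_\mu$.
\end{corollary}

\begin{proof}
Since $\kappa_p\le c_p^{1/p}$, we have $\theta\le N(\alpha+c_p^{1/p}\beta_0)$. In case (i), $\beta_0\le\beta$ gives $\theta^p\le2^{p-1}N^p(\alpha^p+c_p\beta^p)<1$. In case (ii) we have $\alpha=0$, and in case (iii) we may take $C_{\sigma,\lip}=0$. So $\theta<1$ in all cases. The function \eqref{eq:oldrate} dominates $(1\vee t)^{-\lambda}$ and tends to zero by dominated convergence.
\end{proof}

This contains \cite[Theorem 3.6]{BBCF} in full. There, each of (i)--(iii) is accompanied by a second smallness condition on the linear growth constants. The conclusions are \eqref{eq:mix}, \eqref{eq:cont} and the rate \eqref{eq:oldrate}, where $R$ is the resolvent of a nonnegative kernel of mass less than one, $m=p$ in (i) and (ii), and $m=1$ in (iii).

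\begin{remark}\label{rem:norm}
The normalisation of the two embeddings is tacit in \cite{BBCF}, where it is used in the proof of Lemma 3.1. It cannot be omitted there. Take all spaces equal to $\R$, $S(t)=e^{-t}$, $\Xi=\xi_b=\xi_\sigma=1$, $\sigma=0$ and $b(u)=\max\{-1,\min\{1,2u\}\}$. The growth constant of $b$ is $2/3$, and rescaling the norm of either $V$ or $\cV_0$ makes $N$ arbitrarily small. Yet $S_\infty=0$ and there are three equilibria, contrary to \eqref{eq:cont}. Theorem \ref{thm:main} needs no normalisation.
\end{remark}

\begin{remark}
If $b=0$ and $\sigma=0$, then $\cW_{p,\cV_0}(P_t^*\delta_x,\pi_x)=\|(S(t)-S_\infty)x\|_{\cV_0}$. So the rate in \eqref{eq:rate} cannot be improved under Assumption \ref{ass:B}(c). The threshold in \eqref{eq:small} cannot be raised either: on $\R$, the choice $S(t)=e^{-t}$, $b(u)=u$ and $\Xi=\xi_b=\xi_\sigma=\sigma=1$ has $\theta=1$, and $X$ is a Brownian motion.
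\end{remark}

Random initial states and invariant measures are handled by the same construction.

\begin{corollary}\label{cor:inv}
Assume \eqref{eq:small}. For $\xi\in L^p(\Omega,\F_0;\cV)$, the conditional law of $X^\xi$ given $\xi=x$ is that of $X^x$. The invariant measures in $\cP_p(\cV)$ are exactly the measures $\pi_\mu$.
\end{corollary}

\begin{proof}
If $\xi$ takes finitely many values, then $X^\xi=\sum_x\mathbf 1_{\{\xi=x\}}X^x$ by uniqueness, and each $X^x$ is independent of $\xi$. Hence, for bounded continuous $F$,
\[
\E F(\xi,X^\xi_{t_1},\dots,X^\xi_{t_n})=\int\E F(x,X^x_{t_1},\dots,X^x_{t_n})\,\cL(\xi)(\dd x).
\]
Both sides are continuous in $\xi\in L^p$ by \eqref{eq:Zlip}, which proves the first claim. By \eqref{eq:restart}, $(Y^x_t)_{t\ge0}$ is the solution with initial value $\xi=Y^x_0$. Thus $P_t^*\pi_x=\pi_x$, and $\pi_\mu$ is invariant by \eqref{eq:mix}. Conversely, an invariant $\mu$ equals $\pi_\mu$ by \eqref{eq:rate}.
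\end{proof}

\section{Limit theorems}\label{sec:clt}

In this section $p=2$; note that \eqref{eq:small} for any larger $p$ implies \eqref{eq:small} for $p=2$. Fix $k\ge2$, $\gamma\in(0,1]$ and $f\colon\cV_0\to\R$ with
\[
|f(y)-f(z)|\lesssim(1+\|y\|_{\cV_0}^k+\|z\|_{\cV_0}^k)^{1-\gamma}\|y-z\|_{\cV_0}^\gamma .
\]
To obtain moments of order $2k$, suppose that $\|b(u)\|_{H_b}\le C+\ell_b\|u\|_H$ and $\|\sigma(u)\|_{L_{q'}}\le C+\ell_\sigma\|u\|_H$, where
\begin{equation}\label{eq:growth}
\theta':=\ell_b\|E_b\|_{L^1(\R_+;L(H_b,H))}+\kappa_{2k}\,\ell_\sigma\|E_\sigma\|_{L^2(\R_+;L_q(H_\sigma,H))}<1 .
\end{equation}

We quote the central limit theorem of Maxwell and Woodroofe \cite{MW}, in the form given in \cite[Theorem 1.1]{PU}. Let $(\zeta_n)$ be stationary, ergodic, centred, square integrable and adapted to $(\F_n)$, and let $\Sigma_n=\zeta_1+\dots+\zeta_n$. If $\sum_nn^{-3/2}\|\E[\Sigma_n\mid\F_0]\|_2<\infty$, then $\varsigma^2=\lim_n\E[\Sigma_n^2]/n$ exists and $\Sigma_n/\sqrt n\Rightarrow\mathcal N(0,\varsigma^2)$.

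\begin{theorem}\label{thm:clt}
Assume \eqref{eq:small} and \eqref{eq:growth}. Let $x\in\cV$ and $A_T=\int_0^T(f(X^x_t)-\pi_x(f))\,\dd t$. Then
\[
\E|A_T/T|^2\lesssim(1+\|x\|_\cV)^{2k}\,\frac1T\int_0^T(1\vee t)^{-\lambda\gamma}\,\dd t .
\]
If $\lambda\gamma>\frac12$, then $A_T/\sqrt T\Rightarrow\mathcal N(0,\varsigma(x)^2)$ for some $\varsigma(x)\ge0$. If $\lambda\gamma>1$, then
\[
\varsigma(x)^2=2\int_0^\infty\operatorname{Cov}\big(f(Y^x_0),f(Y^x_t)\big)\,\dd t .
\]
\end{theorem}

\begin{proof}
With exponent $2k$, the bounds \eqref{eq:basic} give $\sup_t\|\Xi K_\tau u(t)\|_{2k,H}\le C'+\theta'\sup_t\|u_t\|_{2k,H}$. So the Picard iterates in Proposition \ref{prop:exist}, started at zero, are bounded in $L^{2k}$ by a multiple of $1+\|x\|_\cV$. By Fatou's lemma the same holds for the fixed point, and by \eqref{eq:basic} for $X^x$ and $Y^x$.

Let $g_t=f(Y^x_t)-\pi_x(f)$. Then $\|g_0\|_2\lesssim(1+\|x\|_\cV)^k$. H\"older's inequality and Lemma \ref{lem:merge} give
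\[
\delta(t):=\|f(X^x_t)-f(Y^x_t)\|_2\lesssim(1+\|x\|_\cV)^k(1\vee t)^{-\lambda\gamma}.
\]
Since $X^x_t$ is independent of $\F_0$, the variable $\E[g_t\mid\F_0]$ is $\E[f(Y^x_t)-f(X^x_t)\mid\F_0]$ minus its mean. Therefore
\begin{equation}\label{eq:three}
\|\E[g_t\mid\F_0]\|_2\le\delta(t),\quad
|\E[g_0g_t]|\le\|g_0\|_2\,\delta(t),\quad
\Big\|A_T-\int_0^Tg_t\,\dd t\Big\|_2\le\int_0^T\delta(t)\,\dd t .
\end{equation}
By stationarity,
\begin{equation}\label{eq:var}
\E\Big(\int_0^Tg_t\,\dd t\Big)^2=2\int_0^T(T-t)\,\E[g_0g_t]\,\dd t .
\end{equation}
Hence $\E|A_T/T|^2\lesssim(\|g_0\|_2+\sup_t\delta(t))\,T^{-1}\int_0^T\delta(t)\,\dd t$, which is the first claim.

Let $\lambda\gamma>\frac12$, so that $\int_0^T\delta(t)\,\dd t=O(T^{1/2-\varepsilon})$ for some $\varepsilon>0$. By Lemma \ref{lem:stat}, $\zeta_n=\int_{n-1}^ng_t\,\dd t$ is a fixed function of the shifted i.i.d.\ sequence of Wiener increment paths on unit intervals. It is therefore stationary and ergodic. The first bound in \eqref{eq:three} verifies the Maxwell--Woodroofe condition, and the third shows that $(A_T-\Sigma_{\lfloor T\rfloor})/\sqrt T\to0$ in $L^2$. This proves the central limit theorem. For $\lambda\gamma>1$ the covariances are integrable, and \eqref{eq:var} identifies the variance.
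\end{proof}

For a random initial state $\xi\in L^{2k}(\Omega,\F_0;\cV)$, condition on $\xi$ using Corollary \ref{cor:inv} and integrate. With centring $\pi_\xi(f)$, the mean-square bound holds with the factor $1+\E\|\xi\|_\cV^{2k}$. The limit in law becomes $\varsigma(\xi)Z$, with $Z$ standard normal and independent of $\xi$.

This recovers \cite[Corollary 4.3]{BBCF}, where $k$ is the exponent $p$ of that paper, and \cite[Theorem 4.5]{BBCF}, where $k=\sqrt p$ and the variance is computed from $\pi_x$ as in the proof given there. Indeed, the growth conditions in those statements are imposed at an exponent of at least $2k$. They imply \eqref{eq:growth} by the computation in Corollary \ref{cor:BBCF}, with $\ell_\sigma=0$ for additive noise. The law of large numbers there has an exponent $\chi<\lambda$ in place of $\lambda$, and the hypotheses of the central limit theorem there imply $\lambda\gamma>1$.

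\begin{thebibliography}{99}

\bibitem{BDK} F.~E. Benth, N.~Detering and P.~Kr\"uhner, \emph{Stochastic Volterra integral equations and a class of first order stochastic partial differential equations}, arXiv:1903.05045.

\bibitem{BBCF} L.~A. Bianchi, S.~Bonaccorsi, O.~Ca\~nadas and M.~Friesen, \emph{Limit theorems for stochastic Volterra processes}, arXiv:2509.08466.

\bibitem{BBF} L.~A. Bianchi, S.~Bonaccorsi and M.~Friesen, \emph{Limits of stochastic Volterra equations driven by Gaussian noise}, arXiv:2311.07358.

\bibitem{Chong} C.~Chong, \emph{L\'evy-driven Volterra equations in space and time}, J. Theoret. Probab. \textbf{30} (2017), 1014--1058; arXiv:1407.8092.

\bibitem{DZ92} G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, first edition, Cambridge University Press, 1992.

\bibitem{DZ96} G.~Da Prato and J.~Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems}, Cambridge University Press, 1996.

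\bibitem{DW} P.~Doukhan and O.~Wintenberger, \emph{Weakly dependent chains with infinite memory}, Stochastic Process. Appl. \textbf{118} (2008), 1997--2013.

\bibitem{FFRS} B.~Farkas, M.~Friesen, B.~R\"udiger and D.~Schroers, \emph{On a class of stochastic partial differential equations with multiple invariant measures}, arXiv:2005.01519.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, second edition, Springer, 1983.

\bibitem{Ham} Y.~Hamaguchi, \emph{Exponential ergodicity and finite-dimensional approximation for Markovian lifts of stochastic Volterra equations}, arXiv:2603.03268.

\bibitem{MW} M.~Maxwell and M.~Woodroofe, \emph{Central limit theorems for additive functionals of Markov chains}, Ann. Probab. \textbf{28} (2000), 713--724.

\bibitem{PU} M.~Peligrad and S.~Utev, \emph{A new maximal inequality and invariance principle for stationary sequences}, Ann. Probab. \textbf{33} (2005), 798--815.

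\end{thebibliography}

\end{document}
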